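\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the growth estimates for spacelike entire self-shrinking graphs in the pseudo-Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Qiu--Sun growth estimates for the mean curvature and the $w$-function of spacelike entire self-shrinking graphs in $\R^{m+n}_n$. Both estimates come from a single application of Green's formula. The proof also lowers the constant $4\sqrt m$ in the mean curvature estimate to $2$.
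\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\R^{m+n}_n$ denote $\R^m\times\R^n$ with the indefinite inner product
\[
\la (x,y),(x',y')\ra=x\cdot x'-y\cdot y',
\]
and write $\|a\|=\sqrt{|\la a,a\ra|}$. A submanifold $X:M^m\to\R^{m+n}_n$ is spacelike when this product is positive definite on its tangent spaces. It is a self-shrinker when its mean curvature vector $H$ and the normal part $X^N$ of its position vector are related by
\begin{equation}\label{eq:shrinker}
H=-\frac12X^N.
\end{equation}
In that case the dilations $\sqrt{-t}\,M$, $t<0$, move by mean curvature.

The model for rigidity in this setting is the Bernstein theorem for entire maximal graphs. It is due to Calabi \cite{Cal} and Cheng--Yau \cite{CY} for hypersurfaces; see Jost--Xin \cite{JX} for arbitrary codimension. For self-shrinkers, flatness was obtained by Chen--Qiu \cite{CQ} when the induced metric is complete, and by Ding--Xin \cite{DX} for Lagrangian entire graphs. A general entire graph need not be complete. Here Ding--Wang \cite{DW} and Liu--Xin \cite{LX} proved rigidity under growth conditions on the metric and on $H$, respectively.

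Put $z=\la X,X\ra$ and $D_R=\{p\in M: z(p)\le R^2\}$. The main theorem of Qiu--Sun \cite[Theorem 1.1]{QS} is the following statement with $4\sqrt m$ on the right hand side.

\begin{thm}\label{thm:H}
Let $M^m\subset\R^{m+n}_n$ be a spacelike entire self-shrinking graph which contains the origin $o$ and is not a linear subspace. Then $\int_{D_R}\|H\|^4e^{-\frac z4}\to\infty$ as $R\to\infty$, and
\begin{equation}\label{eq:H}
\limsup_{R\to\infty}\frac{R^2}{\log\left(\int_{D_R}\|H\|^4e^{-\frac z4}\right)}\le 2.
\end{equation}
\end{thm}

\begin{rem}
The proof in \cite{QS}, which is the only one we know of, starts from the Simons type identity for $\|H\|^2$. Two differential inequalities in $R$ are derived with the co-area formula. The first shows that the integral diverges, the second gives a rate for an auxiliary integral, and the first is used again to transfer this rate to $\|H\|^4$. The case $H\equiv0$ is excluded by \cite{JX}.

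None of these steps is needed below, and $\|H\|^2$ is never differentiated. We pair a subharmonic function $v$, with $0\le v\le\log w$, against a cut-off function of $z$. The mean curvature enters only through the Laplacian of the cut-off function, because $|\n z|^2=4z+16\|H\|^2$. The Cauchy--Schwarz inequality then finishes the proof.
\end{rem}

The same inequality gives the second theorem of Qiu--Sun \cite[Theorem 1.3]{QS}, with $R^2$ in place of their $(\log R)^2$. The $w$-function is recalled in Section 2.

\begin{thm}\label{thm:w}
Under the hypotheses of Theorem \ref{thm:H},
\[
\limsup_{R\to\infty}\frac{R^2}{\int_{D_R}w^2(\log w)^2e^{-\frac z4}}<\infty.
\]
\end{thm}

\begin{rem}
The ingredients have the following sources; all of them are proved here. Lemma \ref{lem:volume} is the volume estimate of \cite[Theorem 3.1]{QS}, together with a pointwise bound from its proof. The properness of $z$ goes back to \cite{CY,JX}. Lemma \ref{lem:v} is an easier substitute for the subharmonicity of $\log w$, which is due to \cite{DW,LX} and is used in \cite{QS} for the second theorem. It rests on the equation for the normal part of a constant vector, familiar from Colding--Minicozzi \cite{CM}. Moving both derivatives onto a cut-off function is a standard device for $L^1$ Liouville theorems, see e.g. \cite{Gun,Lin}. What is new is its use to bound $H$ from below.
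\end{rem}

Section 2 fixes the notation, and Section 3 contains the volume estimate. The two theorems are proved in Section 4. Section 5 gives rigidity results and discusses the sharpness of the constant $2$.

\section{Preliminaries}

Let $M^m$ be a spacelike self-shrinker with second fundamental form $B$. The shape operator of a normal vector $\nu$ is given by $\la A^\nu U,W\ra=\la B(U,W),\nu\ra$. Superscripts $T$ and $N$ indicate tangential and normal parts, and $\n$ denotes the connections of both $TM$ and $NM$. On $NM$ the inner product is negative definite, so $\|\nu\|^2=-\la\nu,\nu\ra$ defines a norm there. Integrals are taken with respect to the Riemannian measure $d\mu$ of $M$.

Put $\rho=e^{-\frac z4}$ and $V=-\frac12X^T$. The drift Laplacian
\[
\D_V=\D+\n_V=\rho^{-1}\operatorname{div}(\rho\n\,\cdot\,)
\]
is symmetric with respect to $\rho\,d\mu$. By \eqref{eq:shrinker} we have $|X^T|^2=z+4\|H\|^2$ and $\D z=2m+2\la X,H\ra=2m+4\|H\|^2$. Since $\n z=2X^T$, it follows that
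\begin{equation}\label{eq:z}
|\n z|^2=4z+16\|H\|^2,\qquad \D_Vz=2m-z.
\end{equation}
The normal part of the identity $\overline\n_UX=U$ reads $\n_UX^N=-B(U,X^T)$. Hence
\begin{equation}\label{eq:dH}
\n_UH=\frac12B(U,X^T).
\end{equation}

Now let $M=\{(x,u(x)):x\in\R^m\}$ be an entire graph, with $u=(u^1,\dots,u^n)$ smooth. Write $D$ for the Euclidean derivative in $x$. The induced metric and the $w$-function are
\[
g_{ij}=\delta_{ij}-\sum_\alpha u^\alpha_iu^\alpha_j,\qquad w=\frac1{\sqrt{\det(g_{ij})}}\ge1,
\]
so that $w\,d\mu=dx$. The eigenvalues of $(g_{ij})$ lie in $(0,1]$ and have product $w^{-2}$. Thus each of them is at least $w^{-2}$, and a $g$-unit vector $\zeta\in\R^m$ has Euclidean length $|\zeta|\le w$. For such a vector we also have $(Du^\alpha\cdot\zeta)^2\le|\zeta|^2-1$. Taking suprema over $\zeta$ gives
\begin{equation}\label{eq:grad}
|\n z|\le w|Dz|,\qquad 1+|\n u^\alpha|^2\le w^2.
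\end{equation}

Throughout, $c$ and $C$ are positive constants which may change from line to line and do not depend on $R$.

\section{Volume growth estimate}

\begin{lem}\label{lem:volume}
Let $M$ be a spacelike entire self-shrinking graph with $o\in M$, and let $R\ge1$. Then $D_R$ is compact,
\begin{equation}\label{eq:volume}
\int_{D_R}w\le CR^{2m},\qquad\text{and}\qquad \|H\|\le CR^2w\quad\text{on }\{0\le z\le R^2\}.
\end{equation}
\end{lem}

\begin{proof}
As $M$ is spacelike, $|u(x)-u(x')|<|x-x'|$ for $x\ne x'$. Since $u(0)=0$, the number $\delta=1-\max_{|x|=1}|u(x)|$ is positive. For $|x|\ge1$, taking $x'=x/|x|$ gives $|u(x)|\le|x|-\delta$, and so
\begin{equation}\label{eq:proper}
z=(|x|-|u|)(|x|+|u|)\ge\delta|x|.
\end{equation}
Therefore $|x|\le CR^2$ on $D_R$. This gives the compactness and, because $w\,d\mu=dx$, the integral bound. Where $z\ge0$ we have $|Dz|\le2|x|+2|u|\le4|x|$. There \eqref{eq:z} and \eqref{eq:grad} yield $4\|H\|\le|\n z|\le4w|x|$, which is the pointwise bound.
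\end{proof}

\section{Proof of Theorem \ref{thm:H} and Theorem \ref{thm:w}}

In this section $M$ satisfies the hypotheses of Theorem \ref{thm:H}.

\begin{lem}\label{lem:v}
There is a smooth function $v$ on $M$ with $0\le v\le\log w$, $\D_Vv\ge0$ and $\D_Vv\not\equiv0$.
\end{lem}

\begin{proof}
Since $M$ is not a linear subspace, $B\neq0$ at some point $p$. The negative definite subspace $\{0\}\times\R^n$ meets $T_pM$ trivially, so it projects onto $N_pM$. Hence one of its coordinate vectors $E=E_{m+\alpha}$ has normal part $\xi=E^N$ with $A^\xi\ne0$ at $p$. Note that $E^T=-\n u^\alpha$. By \eqref{eq:grad}, the function
\[
f:=\|\xi\|^2=1+|E^T|^2
\]
satisfies $1\le f\le w^2$. We show that $v=\frac12\log f$ has the required properties.

Splitting $\overline\n_UE=0$ into its two parts gives
\[
\n_UE^T=A^\xi U,\qquad \n_U\xi=-B(U,E^T).
\]
Let $\{e_i\}$ be a local orthonormal tangent frame. By the Codazzi equation and \eqref{eq:dH},
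\[
\D\xi=-\n_{E^T}H-\sum_iB(e_i,A^\xi e_i)=\frac12\n_{X^T}\xi-\sum_iB(e_i,A^\xi e_i).
\]
Thus $\la\D_V\xi,\xi\ra=-|A^\xi|^2$, and
\[
\D_Vf=2|A^\xi|^2+2\|\n\xi\|^2.
\]
The two expressions for $f$ give, respectively, $|\n f|^2\le4f\|\n\xi\|^2$ and $|\n f|^2=4|A^\xi E^T|^2\le4(f-1)|A^\xi|^2$. Using the average of these two bounds, we obtain
\[
2f^2\D_Vv=f\D_Vf-|\n f|^2\ge2|A^\xi|^2.
\]
The right hand side is nonnegative, and it is positive at $p$.
\end{proof}

Fix $\theta\in(0,1)$, on which the constants may now depend, and consider the shell
\[
S_R=\{\theta R^2\le z\le R^2\}\subset D_R.
\]
By Lemma \ref{lem:volume},
\begin{equation}\label{eq:small}
\int_{S_R}w\rho\le CR^{2m}e^{-\theta R^2/4}.
\end{equation}

\begin{lem}\label{lem:shell}
For all large $R$,
\begin{equation}\label{eq:shell}
\int_{S_R}\|H\|^2(\log w)\,\rho\ge cR^4.
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\theta]$ and to $0$ on $[1,\infty)$. The function $\varphi=\chi(z/R^2)$ has compact support. By \eqref{eq:z},
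\[
\D_V\varphi=\frac{2m-z}{R^2}\,\chi'+\frac{4z+16\|H\|^2}{R^4}\,\chi''.
\]
This vanishes outside $S_R$, and on $S_R$ it is at most $C(1+R^{-4}\|H\|^2)$. Take $v$ from Lemma \ref{lem:v}, and a compact set $K$ with $\int_K(\D_Vv)\rho>0$. For large $R$ we have $\varphi=1$ on $K$, so Green's formula gives
\[
0<\int_K(\D_Vv)\rho\le\int_M\varphi(\D_Vv)\rho=\int_Mv(\D_V\varphi)\rho
\le C\int_{S_R}(\log w)\rho+\frac C{R^4}\int_{S_R}\|H\|^2(\log w)\rho.
\]
Since $\log w\le w$, the first term on the right tends to $0$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Apply the Cauchy--Schwarz inequality to \eqref{eq:shell}, and use $(\log w)^2\le w$ and \eqref{eq:small}. For large $R$ we get
\[
cR^8\le\int_{S_R}\|H\|^4\rho\cdot\int_{S_R}(\log w)^2\rho\le CR^{2m}e^{-\theta R^2/4}\int_{D_R}\|H\|^4\rho.
\]
Hence $\int_{D_R}\|H\|^4\rho\to\infty$, and the upper limit in \eqref{eq:H} is at most $4/\theta$. Letting $\theta\to1$, we see that it is at most $4\le4\sqrt m$. This already proves \cite[Theorem 1.1]{QS}.

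To reach the constant $2$, we keep only the part of the shell where $w$ is large,
\[
\Omega_R=S_R\cap\{\log w\ge\theta^2R^2/4\}.
\]
On $S_R\setminus\Omega_R$, Lemma \ref{lem:volume} gives $\|H\|^2\log w\le CR^6e^{\theta^2R^2/4}w$. By \eqref{eq:small} and $\theta^2<\theta$, the contribution of this set to \eqref{eq:shell} tends to $0$. So for large $R$,
\begin{equation}\label{eq:Omega}
\int_{\Omega_R}\|H\|^2(\log w)\,\rho\ge cR^4.
\end{equation}
As $t^2e^{-t}$ decreases for $t\ge2$, we have $(\log w)^2\le R^4e^{-\theta^2R^2/4}w$ on $\Omega_R$ for large $R$. Therefore
\begin{equation}\label{eq:smaller}
\int_{\Omega_R}(\log w)^2\rho\le CR^{2m+4}e^{-(\theta+\theta^2)R^2/4}.
\end{equation}
The Cauchy--Schwarz inequality, applied now to \eqref{eq:Omega}, bounds the upper limit in \eqref{eq:H} by $4/(\theta+\theta^2)$. Let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w}]
Take $\theta=\frac12$. On $\Omega_R$ we have $\|H\|^2\le CR^4w^2\le CR^2w^2\log w$. Inserting this in \eqref{eq:Omega} gives $\int_{D_R}w^2(\log w)^2\rho\ge cR^2$ for all large $R$.
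\end{proof}

\section{Rigidity results for spacelike self-shrinkers}

Part (i) of the next corollary was proved for $\alpha<\frac18$ in \cite{LX}, and for $\alpha<\frac16+\frac1{6\sqrt m}$ in \cite[Corollary 5.2]{QS}. Part (ii) is \cite[Corollary 5.4]{QS}.

\begin{cor}\label{cor:rigid}
A spacelike entire self-shrinking graph $M^m\subset\R^{m+n}_n$ through the origin is a linear subspace if either
\begin{enumerate}
\item[(i)] $\|H\|^2\le Ce^{\alpha z}$ for some $\alpha<\frac12$, or
\item[(ii)] $\limsup_{|x|\to\infty}z^{-1}\log w<\frac14$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $M$ is not linear. In case (i) we may assume $\alpha\ge0$. Since $\log w\ge1$ on $\Omega_R$ for large $R$, \eqref{eq:Omega} and \eqref{eq:smaller} give
\[
c\le CR^{2m}e^{\alpha R^2-(\theta+\theta^2)R^2/4}.
\]
This fails for $\theta$ close to $1$ and $R$ large. In case (ii), $\Omega_R$ is empty for $\theta$ close to $1$ and $R$ large, contrary to \eqref{eq:Omega}.
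\end{proof}

\begin{rem}\label{rem:class}
The assumption $o\in M$ was used only to obtain \eqref{eq:proper} and to pass between affine and linear subspaces. So Theorems \ref{thm:H} and \ref{thm:w} hold for every non-affine spacelike entire self-shrinking graph with $\liminf_{|x|\to\infty}z/|x|>0$. In this class, each condition of Corollary \ref{cor:rigid} forces $M$ to be affine.
\end{rem}

We close by checking, on a graph from \cite[Example 5.1]{QS}, that the constant $2$ in \eqref{eq:H} and the exponent $\frac12$ in Corollary \ref{cor:rigid} are optimal in this larger class. The graph misses the origin. We do not decide whether there is a nonlinear example through the origin.

\begin{eg}
Let $y(t)$ be the even solution of
\[
y''=\frac12(1-y'^2)\phi,\qquad \phi:=ty'-y,\qquad y(0)=-1,\quad y'(0)=0.
\]
Then $(\log\phi)'=\frac t2(1-y'^2)$ and $(\tanh^{-1}y')'=\frac12\phi$. It follows that $1\le\phi\le e^{t^2/4}$, so $y$ exists on $\R$ with $|y'|<1$. For $t\ge0$ we get $y'\ge\tanh\frac t2$, so $\phi$ is bounded. Also $t-y=t(1-y')+\phi\ge1$ and $y\ge-1$ for $t\ge0$. Hence $z_1:=t^2-y^2\ge|t|-2$ on $\R$.

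Put $t=x_1$. The graph of $u(x)=(y(x_1),0,\dots,0)$ is a non-affine spacelike self-shrinker with
\[
z=z_1+x_2^2+\dots+x_m^2\ge|x|-3,\qquad w=(1-y'^2)^{-\frac12},\qquad \|H\|=\frac12\phi w.
\]
Since $(\log(\phi w))'=\frac12(t-yy')=\frac14z_1'$, we have $\phi w=e^{(z_1+1)/4}$. Consequently $\|H\|^2\le Ce^{z/2}$ and $\|H\|^4\rho\,d\mu\le Ce^{z/2}dx$, which gives
\[
\int_{D_R}\|H\|^4e^{-\frac z4}\le CR^{2m}e^{R^2/2}.
\]
Together with Remark \ref{rem:class}, this shows that equality holds in \eqref{eq:H}.
\end{eg}

\end{document}
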